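\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Gallai--Edmonds percolation in weakly diluted lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a site-diluted lattice, each vertex is removed independently with
probability~$q$. The Gallai--Edmonds theorem divides what remains into regions
of two types, according to whether or not maximum matchings leave vertices
uncovered there. Simulations by Bhola \& Damle~(2023) indicate that, on
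non-bipartite lattices with $q$ small, there is a single giant region, whose
type is decided as if by a fair coin and depends chaotically on the vacancies.
We prove this for a class of lattices in all dimensions $d\ge2$, which contains
the four that they studied. We also give a joint local limit theorem for the
type and the size of a maximum matching, with error of order the reciprocal of
the volume. The proof identifies the type with the parity of a functional that,
conditionally on most of the sites, has an independent binomial summand.
\end{abstract}

\section{Introduction}

In the site-diluted dimer model, the vertices of a finite piece of a lattice are
declared vacant independently with probability $q=1-p$, and as many disjoint
edges as possible are placed on the graph that is left. We take the
lattice~$\Lambda$ to be a connected simple graph, regular of degree~$\Delta$, on
which $\Z^d$, $d\ge2$, acts freely by automorphisms with finitely many orbits.
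The finite piece is the torus $T:=\Lambda/L\Z^d$, with $N\asymp L^d$ vertices.
We write $Z$ for the set of vacant sites, $G$ for the graph induced on
$T\setminus Z$, and $\nu$ for the size of a maximum matching of~$G$. The
vertices of $G$ that a matching leaves uncovered are its \emph{monomers}.

Let $D$ be the set of vertices that are monomers of some maximum matching,
$A$ the set of their neighbours in $G$ outside~$D$, and $P$ the rest of~$G$.
The components of $G[D]$ are called \emph{blossoms}. The components of $G[P]$
are the \emph{regions of type~$\cP$}. The \emph{regions of type~$\cR$} are the
components of $G[D\cup A]$, after the edges within $A$ have been deleted. Every
maximum matching has monomers in each region of type~$\cR$, and none in any
region of type~$\cP$. The regions are also of interest because they carry, or
exclude, the protected zero modes of Majorana networks; see Bhola \&
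Damle~(2023). Their geometry on bipartite lattices was investigated numerically
by Bhola \emph{et al.}~(2022), and a Gallai--Edmonds theory for infinite graphs
is developed in Bencs \& M\'esz\'aros~(2020).

For non-bipartite lattices, Bhola \& Damle~(2023) report an unusual phase. On
the triangular, Shastry--Sutherland, stacked triangular and corner-sharing
octahedral lattices, and at low dilution, each simulated sample has a single
percolating region. It is of type~$\cR$ in a fraction $0.50(2)$ of the samples,
whatever the value of~$q$ in this phase, and microscopic changes to $Z$ can
switch its type. As they point out, no symmetry of the model exchanges the two
types. Our aim is to prove that this phase exists, and that the fraction
tends to exactly one half.

The only rigorous results that we know in this direction concern claw-free
lattices, such as the kagome lattice. There, each cluster of $G$ is a single
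region, whose type is given by the parity of its size (Sumner, 1974; Bhola \&
Damle, 2025). This description fails once the lattice has claws. On the
triangular lattice, for instance, a positive fraction of the vertices of the
largest cluster have two pendant neighbours, so that this cluster carries of
order~$N$ monomers and breaks up into many regions. Moreover, membership of $A$
or $D$ is neither monotone in~$Z$ nor determined locally.

We therefore look for a different quantity whose parity gives the type. Let
$\chi$ be the indicator that $G$ has a blossom with more than $N/2$ vertices,
and set
\begin{equation}\label{Ydef}
 Y:=2\nu+\chi .
\end{equation}
Although neither term responds locally to a change in~$Z$, their sum does.
Indeed, $Y$ is the value of an optimization problem that, for small~$q$, splits
into small pieces. We then reveal the sites in two stages, holding back a sparse
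set of them. Given the first stage, most of the remaining sites contribute
independent Bernoulli variables to~$Y$, and these randomize its parity. Local
modifications are used in a similar way by Penrose \& Peres~(2011). To obtain
sharp local estimates, we combine the conditional independence with a smooth
approximation to the law of the conditional mean, following the scheme of
R\"ollin~(2005); see also Barbour~(2009).

We make two assumptions on the lattice:
\begin{itemize}
\item[(L1)] $\Lambda$ is not bipartite;
\item[(L2)] every finite set of two or more vertices has more than $\Delta$
boundary edges.
\end{itemize}
Condition (L2) holds if $\Delta\ge4$ and the edges can be partitioned into
infinite straight lines, since two vertices then lie on at least $\Delta-1$
lines in all, and each of these supplies two boundary edges. This covers the
triangular, stacked triangular, octahedral, kagome, pyrochlore and face-centred
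cubic lattices. The Shastry--Sutherland lattice has $\Delta=5$, and satisfies
(L2) because it has the square lattice as a spanning subgraph. All of these
contain triangles.

In the theorems, (L1) and (L2) are assumed, $q_0>0$ is a constant depending only
on~$\Lambda$, and $q\in(0,q_0]$ is fixed while $L\to\infty$. Here and below,
$c$ and $C$ denote positive constants that may depend on $\Lambda$ and~$q$.

\begin{theorem}\label{giant}
With probability $1-O(N^{-1})$, one region has at least $3N/4$ vertices, every
other region has diameter at most $C\log N$ in~$T$, and the large region is of
type~$\cR$ if and only if $\chi=1$. Furthermore,
\[
 \pr[\chi=1]=\tfrac12+O\bigl(\exp\{-cN^{1/(d+1)}\}\bigr).
\]
\end{theorem}

\begin{theorem}\label{chaos}
Uniformly over all sets $B\subset T$,
\[
 \ex\bigl|\pr[\chi=1\mid Z\setminus B]-\tfrac12\bigr|
 \le C\exp\{-c|B|^{1/(d+1)}\}.
\]
Changing the state of any one given site changes $\chi$ with probability at
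least $1-\varepsilon(q)-o(1)$, where $\varepsilon(q)\to0$ as $q\to0$.
\end{theorem}

\begin{theorem}\label{local}
Let $s^2:=\var\nu$, and let $\phi$ be the standard normal density. Then
$s^2\asymp N$, and
\[
 \sup_{k\in\Z}\ \max_{j\in\{0,1\}}
 \Bigl|\pr[\nu=k,\ \chi=j]-\frac1{2s}\,\phi\Bigl(\frac{k-\ex\nu}{s}\Bigr)\Bigr|
 =O(N^{-1}).
\]
\end{theorem}

Thus the type stays unpredictable even if all but a slowly growing number of
the sites are known. In particular, it is asymptotically independent of what is
seen in any fixed window, which explains why no zero--one law applies to it.
The error in Theorem~\ref{local} has the same order as for a sum of $N$
independent indicators. Our $q_0$ is small, and we do not treat the critical
dilution, or the intermediate phases that are observed in three dimensions.

Section~2 contains the variational formula for~$Y$ and the deterministic
estimates that localize it. Theorems \ref{giant} and~\ref{chaos} are proved in
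Section~3, and Theorem~\ref{local} in Section~4. Three auxiliary lemmas are
deferred to the appendix.

\section{The basic method}

We use the Gallai--Edmonds theorem in the following form; see Lov\'asz \&
Plummer~(1986, Chapter~3). Let $m:=N-|Z|-2\nu$ be the number of monomers of a
maximum matching.

\begin{theorem}\label{GE}
The components of $G-A$ are the blossoms, which have odd order, and the regions
of type~$\cP$, which have even order. The number of blossoms is $|A|+m$. Every
non-empty set $A'\subset A$ is adjacent to more than $|A'|$ blossoms.
\end{theorem}

For $X\subset T$, define $h(X)$ to be the number of components of $T\setminus X$
whose order is odd and at most $N/2$, less~$|X|$. Set
\[
 h^*(Z):=\max_{X\supset Z}h(X);\qquad X(Z):=A\cup Z .
\]
The next lemma is a variant of the Tutte--Berge formula, in which a large
component is not counted.

\begin{lemma}\label{formula}
For every $Z\subset T$, we have $h^*(Z)=h(X(Z))$ and
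$Y=N-2|Z|-h^*(Z)$.
\end{lemma}

\begin{proof}
Theorem~\ref{GE} gives $h(X(Z))+|Z|=m-\chi$. For any $X\supset Z$, an odd
component of $T\setminus X$ either contains a monomer or has a vertex matched
into $X\setminus Z$. Hence every matching has at least $h(X)+|Z|$ monomers in
the components counted by $h(X)$, and so $h(X)+|Z|\le m$. If equality holds,
then all monomers of all maximum matchings lie in these components. Each
blossom, being connected, is then contained in one of them, and $\chi=0$. Thus
$h^*(Z)+|Z|=m-\chi$, and \eqref{Ydef} completes the proof.
\end{proof}

We next need some geometry. Distances and balls $B(x,t)$ refer to the graph
metric of~$T$, and $\partial Q$ is the set of edges with exactly one end in~$Q$.
A \emph{star} is the set of all $\Delta$ edges at a vertex. A non-empty set is
\emph{$r$-connected} if any two of its points are linked by a chain within it
having steps of length at most~$r$, and \emph{$r$-components} are defined
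accordingly. By Lemma~\ref{geometry}, there are constants $K\ge r\ge2$ and
$\kappa>0$, depending only on~$\Lambda$, with the following properties for all
large~$L$.
\begin{itemize}
\item[(G1)] Every vertex lies on a closed walk of odd length at most~$r$.
\item[(G2)] If $F$ is a set of at most $\Delta$ edges that is not a star, then
the ends of any edge are joined by a path of length at most $r$ that uses no
edge of~$F$.
\item[(G3)] If $U$ is $r$-connected and $|U|\le\kappa L$, then $T\setminus U$
has a component with more than $N/2$ vertices. Its complement $\widehat U$, the
\emph{hull} of~$U$, is contained in $B(u,K|U|)$ for each $u\in U$.
\item[(G4)] Let $U$ be as in (G3), and let $F$ be a set of edges, each with an
end in~$U$. If every cycle of length at most $r$ contains an even number of
edges of~$F$, then $F=\partial Q$ for some $Q\subset\widehat U$.
\end{itemize}
Let $b$ be the largest size of a ball of radius~$r$, and put
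$\gamma:=1/\{\Delta(\Delta+1)b\}$.

The following lemma is the point at which the odd cycles are used. It is a
local and quantitative form of the edge count by which regular graphs are shown
to satisfy Tutte's condition.

\begin{lemma}\label{count}
Let $W$ be an $r$-component of a set $X\subset T$, and let $k$ be the number of
components of $T\setminus X$ adjacent to~$W$. Then $k=1$ if $|W|=1$, and
$k\le(1-\gamma)|W|$ if $|W|\ge2$.
\end{lemma}

\begin{proof}
Let $J$ be one of these components, and let $F_J$ be the set of edges between
$J$ and~$W$. A path of length at most $r$ from $J$ to~$W$ first leaves $J$ at a
vertex of $X$ within distance $r$ of~$W$. This vertex belongs to~$W$, so the
path uses an edge of~$F_J$. By (G2), either $|F_J|>\Delta$ or $F_J$ is a star.
If $|W|=1$, it follows that $F_J$ is the star at~$W$, and so $k=1$.

Now let $|W|\ge2$, and suppose that $F_J$ is the star at~$v$. If $v\in W$, take
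a shortest path from $v$ to another point of $W$ within distance~$r$. It enters
$J$ at its first step, and leaves $J$ by an edge of $F_J$ that does not
meet~$v$, which is impossible. Hence $v\in J$ and $J=\{v\}$. So
$|F_J|\ge\Delta$ for every~$J$, with strict inequality if $|J|\ge2$. Writing
$e(W)$ for the number of edges within~$W$, we have
$\Delta|W|=2e(W)+\sum_J|F_J|$, and therefore
\begin{equation}\label{edges}
 \Delta(|W|-k)=2e(W)+\sum_J(|F_J|-\Delta)
 \ge\frac1{\Delta+1}\Bigl\{2e(W)+\sum_{J:|J|\ge2}|F_J|\Bigr\}.
\end{equation}

Call a vertex of $W$ \emph{frustrated} if it has a neighbour in~$W$, or in a
component $J$ with $|J|\ge2$. The quantity in braces is at least the number of
frustrated vertices. A walk that starts in $W$ and meets no frustrated vertex
alternates between $W$ and singleton components, and so cannot close up after an
odd number of steps. By (G1), every point of $W$ is within distance $r$ of a
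frustrated vertex. There are thus at least $|W|/b$ frustrated vertices, and
\eqref{edges} gives the result.
\end{proof}

Taking $X=\{v\}$ shows that a single vertex is its own hull, and that
$h(\{v\})=-1$. Now let $W$ be an $r$-component of $X(Z)$. If $W$ meets~$A$, then
Theorem~\ref{GE} gives $k\ge|W\cap A|+1$. Comparing this with Lemma~\ref{count},
we obtain
\begin{equation}\label{dense}
 W\subset Z\quad\mbox{if }|W|=1;\qquad
 |W\cap Z|\ge1+\gamma|W|\quad\mbox{if }|W|\ge2 .
\end{equation}
If $W$ does not meet~$A$, then \eqref{dense} holds trivially, because
$\gamma\le1/2$. So the set $A$ can only be found where the vacancies are dense.

When the pieces are small, $h$ is additive over them. The use of the cycle space
in the next proof is as in Tim\'ar~(2013).

\begin{lemma}\label{additive}
Suppose that each $r$-component of $\cX\subset T$ has at most $\kappa L$
vertices, and that their hulls cover fewer than $N/2$ vertices. Then the hulls
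that are maximal under inclusion are pairwise disjoint and non-adjacent, and the
set $O$ of vertices outside all hulls lies in a single component of
$T\setminus\cX$. For every maximal hull~$H$,
\begin{equation}\label{split}
 h(X)=h(X\cap H)+h(X\setminus H)\qquad\mbox{for all }X\subset\cX .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be distinct $r$-components. Points of $U'$ at distance at most
$r$ are joined by a path avoiding~$U$, so $U'$ lies in one component of
$T\setminus U$, and vice versa. If $U'\subset\widehat U$, then
$T\setminus\widehat U$ is connected, avoids $U'$ and has more than $N/2$
vertices, whence $\widehat{U'}\subset\widehat U$. Suppose instead that neither
set lies in the hull of the other. Each component of $T\setminus U$ inside
$\widehat U$ then avoids $U'$ and is adjacent to~$U$, so it lies
outside~$\widehat{U'}$. Thus the hulls are disjoint. They are not adjacent,
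since an edge between them would join $U$ to~$U'$.

Let $J$ be a component of $T\setminus\cX$, and let $F_U$ be the set of edges
between $J$ and~$U$. If a cycle of length at most $r$ meets~$U$, then all of its
vertices in $\cX$ belong to~$U$. Its edges in $F_U$ are then exactly its edges
in $\partial J$, which are even in number. By (G4), $F_U=\partial Q_U$ with
$Q_U\subset\widehat U$. Since $\partial J$ is the disjoint union of the~$F_U$,
and $T$ is connected, $J$ is either the symmetric difference of the sets $Q_U$
or its complement. Hence $J$ either avoids $O$ or contains it.

Finally, let $X\subset\cX$. The component of $T\setminus X$ containing $O$ is
too large to be counted by~$h$. Any other component lies within one maximal
hull~$H$, and all of its neighbours are in $X\cap H$. The components that lie
within $H$ are thus exactly the components of $T\setminus(X\cap H)$ other than
the one containing $T\setminus H$. So $h(X)=\sum_Hh(X\cap H)$, and applying this
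also to $X\setminus H$ gives~\eqref{split}.
\end{proof}

To control the sizes of the pieces, call an $r$-connected set $W$ \emph{heavy
for~$Z$} if $|W\cap Z|\ge\gamma|W|/8$. Let $\rho_x(Z)$ be the largest $k$ for
which some heavy set of size $k$ meets $B(x,Kk)$, with $\rho_x(Z):=0$ if there
is none. By (G3), a site with $\rho_x(Z)=0$ lies in the hull of no heavy set.
Call $Z$ \emph{good} if no heavy set has more than $\kappa L$ vertices, and if
$\rho_x(Z)>0$ for at most $N/4$ sites~$x$. Note that $\rho_x(Z)$ is increasing
in~$Z$, and that subsets of good sets are good. Lemma~\ref{tails} shows that,
for a suitable $q_0\le1/4$, all $q\le q_0$ and all $B\subset T$,
\begin{align}
 \pr[\rho_x(Z)\ge n]&\le\varepsilon(q)e^{-n},\qquad n\ge1;\label{tail}\\
 \pr\bigl[\#\{x\in B:\rho_x(Z)>0\}>|B|/4\bigr]
   &\le C\exp\{-c|B|^{1/(d+1)}\};\label{many}\\
 \pr[Z\mbox{ is not good}]&\le C\exp\{-cN^{1/(d+1)}\},\label{good}
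\end{align}
where $\varepsilon(q)\le1/8$ and $\varepsilon(q)\to0$ as $q\to0$.

Write $\eta_x:=I[x\notin Z]$, and let $\nabla_xF$ be the increase in a function
$F$ when $\eta_x$ is changed from $0$ to~$1$. Then $|\nabla_xY|\le3$,
by~\eqref{Ydef}, and Lemma~\ref{formula} gives
\begin{equation}\label{grad}
 \nabla_xY=2-\{h^*(Z\setminus\{x\})-h^*(Z\cup\{x\})\}.
\end{equation}
Two facts about this difference remain to be established. The first is that it
equals~$1$ at most sites of a sparse set, whatever the states of the other sites
in that set. The second is that it is nearly determined by the sites close
to~$x$. They are proved in Sections 3 and~4, respectively.

\section{The argument for the giant region}

Suppose that $Z$ is good. By~\eqref{dense}, every $r$-component of $X(Z)$ is
heavy, so Lemma~\ref{additive} applies to $\cX=X(Z)$, with $|O|\ge3N/4$. The set
$O$ lies in one component $J$ of $G-A$, and hence in one region. By
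Theorem~\ref{GE}, this region is of type~$\cR$ exactly when $J$ is a blossom,
that is, when $\chi=1$. Any other region is connected and avoids~$O$, so it lies
within a single hull. Its diameter is therefore at most $2K\max_x\rho_x(Z)$,
and, by~\eqref{tail}, $\max_x\rho_x(Z)\le2\log N$ except with probability
$O(N^{-1})$. Together with~\eqref{good}, this proves the first part of
Theorem~\ref{giant}.

We now set up the two stages. Let $S\subset T$ be any set of sites, called
\emph{switches}, whose mutual distances are at least $r_1:=4r/\gamma$. The balls
of radius~$4$ about them are disjoint, so $|S|<N/4$. If an $r$-connected set $W$
contains two or more switches, then it has at least $r_1/(2r)$ points at
distance less than $r_1/2$ from each of them. In all cases, therefore,
\begin{equation}\label{sparse}
 |W\cap S|\le\max\{1,\gamma|W|/2\}.
\end{equation}
At the first stage we reveal $Z_0:=Z\setminus S$. A switch $y$ is called
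\emph{active} if $\rho_y(Z_0)=0$.

\begin{lemma}\label{switch}
If $Z_0$ is good and $y$ is active, then $\nabla_yY=1$, whatever the states of
the other switches.
\end{lemma}

\begin{proof}
Let $Z_1$ be the union of $Z_0$ and any subset of $S\setminus\{y\}$, and let
$Z_2:=Z_1\cup\{y\}$. By \eqref{dense} and~\eqref{sparse}, each $r$-component $W$
of $X(Z_1)$ or of $X(Z_2)$ is either a single vacant switch or is heavy
for~$Z_0$. In the second case, the distance from $y$ to $W$ exceeds $K|W|\ge r$,
and $y\notin\widehat W$, because $y$ is active. It follows that $\{y\}$ is an
$r$-component and a maximal hull, both for $\cX=X(Z_1)\cup\{y\}$ and for
$\cX=X(Z_2)$. In each case the hulls cover at most $N/4+|S|<N/2$ vertices, so
that Lemma~\ref{additive} applies. Since $h(\{y\})=-1$, we get
\begin{align*}
 h^*(Z_2)&\ge h(X(Z_1)\cup\{y\})=h^*(Z_1)-1;\\
 h^*(Z_1)&\ge h(X(Z_2)\setminus\{y\})=h^*(Z_2)+1 .
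\end{align*}
The lemma now follows from~\eqref{grad}.
\end{proof}

Let $a$ be the number of active switches, and let $\cE$ be the event that $Z_0$
is good and $a\ge3|S|/4$. This event depends only on~$Z_0$. Since $Z_0\subset Z$,
the bounds \eqref{many} and~\eqref{good} give
\begin{equation}\label{Ebound}
 \pr[\cE^c]\le C\exp\{-c|S|^{1/(d+1)}\}.
\end{equation}
On~$\cE$, Lemma~\ref{switch} shows that
\begin{equation}\label{decomp}
 Y=Y'+\sum_{y\ \mathrm{active}}\eta_y ,
\end{equation}
where $Y'$ is a function of $Z_0$ and of the states of the inactive switches.
Given $Z_0$ and these states, the sum in \eqref{decomp} has the binomial
distribution $\mathrm{Bi}(a,p)$.

To prove Theorem~\ref{chaos}, take $S$ to be a maximal subset of $B$ with mutual
distances at least~$r_1$, so that $|S|\ge c|B|$. Let $\mathcal H$ be the
$\sigma$-field generated by $Z_0$ and the states of the inactive switches. As
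$1-2\chi=(-1)^Y$, it follows from \eqref{decomp} that, on~$\cE$,
\[
 \bigl|\ex(1-2\chi\mid\mathcal H)\bigr|=(1-2q)^a\le(1-2q)^{3|S|/4}.
\]
The set $Z\setminus B$ is $\mathcal H$-measurable, so Jensen's inequality
and~\eqref{Ebound} give the first assertion. For the second, take $S=\{x\}$.
Lemma~\ref{switch} shows that changing $\eta_x$ changes the parity of~$Y$, unless
$\rho_x(Z)>0$ or $Z$ is not good, and these events are bounded in \eqref{tail}
and~\eqref{good}. This proves Theorem~\ref{chaos}, and its case $B=T$ completes
the proof of Theorem~\ref{giant}.

\section{The argument for the matching number}

We first show that $\nabla_xY$ is nearly a local function.

\begin{lemma}\label{stable}
If $Z$ is good and $t\ge2K\rho_x(Z)$, then $\nabla_xY$ takes the same value at
$Z$ as at $Z\cap B(x,t)$.
\end{lemma}

\begin{proof}
We may assume that $x\notin Z$. Put
\[
 Z_1:=Z,\quad Z_2:=Z_1\cup\{x\},\quad Z_3:=Z\cap B(x,t),\quad
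 Z_4:=Z_3\cup\{x\},
\]
and let $U$ be an $r$-component of $\cX:=\bigcup_{i=1}^4X(Z_i)$. Each set
$U\cap X(Z_i)$ is a union of $r$-components of $X(Z_i)$. If $U\cap Z$ is empty,
none of these has more than one vacancy, and \eqref{dense} forces $U=\{x\}$.
Otherwise, \eqref{dense} gives
\[
 \gamma|U|\le\sum_{i=1}^4|U\cap Z_i|\le4(|U\cap Z|+1)\le8|U\cap Z|,
\]
so that $U$ is heavy for~$Z$. Hence Lemma~\ref{additive} applies to~$\cX$.

The maximal hull $H$ that contains $x$ is either $\{x\}$ or the hull of a heavy
set of size at most $\rho_x(Z)$. In both cases $H\subset B(x,t)$. Since
$h^*(Z_i)$ is attained at a subset of~$\cX$, \eqref{split} yields
\[
 h^*(Z_i)=\max_{Z_i\cap H\subset X\subset\cX\cap H}h(X)
 +\max_{Z_i\setminus H\subset X\subset\cX\setminus H}h(X).
\]
The first maximum is the same for $i=1,3$, and also for $i=2,4$. The second is
the same for $i=1,2$, and also for $i=3,4$. Thus
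$h^*(Z_1)-h^*(Z_2)=h^*(Z_3)-h^*(Z_4)$, as required by~\eqref{grad}.
\end{proof}

Call a uniformly bounded family $(g_x)$ of random variables \emph{quasi-local}
if, for all $x$ and $t\ge0$, some uniformly bounded function of the sites in
$B(x,t)$ is within $Ce^{-c\sqrt t}$ of $g_x$ in~$L^2$. Lemma~\ref{stable},
\eqref{tail} and~\eqref{good} show that $(\nabla_xY)$ is quasi-local. Here, only
radii $t\le\operatorname{diam}T\le CL$ need be considered, and for these
$N^{1/(d+1)}\ge c\sqrt t$. Quasi-locality is preserved under products, and under
conditional expectation given any set of sites, which may depend on~$x$.
Approximating on disjoint balls shows that the covariance of $g_x$ and $g_y$ is
at most $C\exp\{-c\sqrt{\operatorname{dist}(x,y)}\}$ in modulus. Hence a sum of
quasi-local variables over any set of sites has variance $O(N)$.

Now take $S$ to be a maximal subset of $T$ with mutual distances at least~$r_1$,
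so that $|S|\ge cN$. Define
\begin{gather*}
 \mu:=\ex Y;\qquad \mu_0:=\ex(Y\mid Z_0);\qquad \sigma_0^2:=\var(Y\mid Z_0);\\
 \tau^2:=\var\mu_0;\qquad v:=\ex\sigma_0^2;\qquad \sigma^2:=\var Y=\tau^2+v .
\end{gather*}
Order the sites with the switches last, let $\cF_x$ be generated by the sites
that precede~$x$, and set
\[
 \Gamma_1:=pq\sum_{x\notin S}\ex(\nabla_xY\mid Z_0)\,\ex(\nabla_xY\mid\cF_x);
 \qquad
 \Gamma_2:=pq\sum_{y\in S}\nabla_yY\,\ex(\nabla_yY\mid\cF_y).
\]
These are the variables $\Gamma$ of Lemma~\ref{charfn}, for $\mu_0$ and,
conditionally on~$Z_0$, for~$Y$. Hence $\ex\Gamma_1=\tau^2$ and
$\ex(\Gamma_2\mid Z_0)=\sigma_0^2$, and in particular $\sigma^2\le CN$. Both are
sums of quasi-local variables, so that
\begin{equation}\label{conc}
 \ex|\Gamma_1-\tau^2|+\ex|\Gamma_2-\sigma_0^2|+\ex|\sigma_0^2-v|\le C\sqrt N .
\end{equation}
On~$\cE$, we have $\sigma_0^2\ge pqa\ge cN$, from~\eqref{decomp}. Thus $v\ge cN$,
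and $\sigma^2\asymp N$.

Let $|\theta|\le\pi$. Lemma~\ref{charfn} and~\eqref{conc} first give
\begin{equation}\label{first}
 \bigl|\ex e^{i\theta(\mu_0-\mu)}-e^{-\tau^2\theta^2/2}\bigr|
 \le C(\sqrt N\theta^2+N|\theta|^3).
\end{equation}
For the second stage, we condition on~$Z_0$ and work on~$\cE$. The two terms in
\eqref{decomp} are then independent. The function
$\psi(\theta):=\ex e^{i\theta(\eta_y-p)}$ satisfies
$|\psi(\theta)|\le e^{-2pq\theta^2/\pi^2}$ and
$|\psi(\theta)-e^{-pq\theta^2/2}|\le C|\theta|^3$. Since $cN\le a\le N$, it
follows that
\[
 |\psi(\theta)^a|\le e^{-cN\theta^2};\qquad
 |\psi(\theta)^a-e^{-pqa\theta^2/2}|\le CN|\theta|^3e^{-cN\theta^2}.
\]
As a function of the inactive switches, $Y'$ has variance $\sigma_0^2-pqa$, and
its variable $\Gamma$ is $\Gamma_2-pqa$. Applying Lemma~\ref{charfn} to~$Y'$, and
multiplying the two characteristic functions, we find that
\begin{multline}\label{second}
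 \bigl|\ex(e^{i\theta(Y-\mu_0)}\mid Z_0)-e^{-\sigma_0^2\theta^2/2}\bigr|\\
 \le C\bigl\{\theta^2\,\ex(|\Gamma_2-\sigma_0^2|\mid Z_0)+N|\theta|^3\bigr\}
 e^{-cN\theta^2}.
\end{multline}
Also on~$\cE$, because both $\sigma_0^2$ and $v$ are at least $cN$,
\begin{equation}\label{third}
 |e^{-\sigma_0^2\theta^2/2}-e^{-v\theta^2/2}|
 \le\theta^2|\sigma_0^2-v|\,e^{-cN\theta^2}.
\end{equation}
Combine \eqref{second} and~\eqref{third}, multiply by $e^{i\theta(\mu_0-\mu)}$
and take expectations. Using \eqref{conc}, and then \eqref{first} multiplied by
$e^{-v\theta^2/2}$, we arrive at
\[
 \bigl|\ex e^{i\theta(Y-\mu)}-e^{-\sigma^2\theta^2/2}\bigr|
 \le C(\sqrt N\theta^2+N|\theta|^3)e^{-cN\theta^2}+2\pr[\cE^c].
\]
By~\eqref{Ebound}, the right hand side has integral $O(N^{-1})$ over
$[-\pi,\pi]$. The integral of $e^{-\sigma^2\theta^2/2}$ over $|\theta|>\pi$ is
exponentially small in~$N$, and so Fourier inversion gives
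\begin{equation}\label{YLLT}
 \sup_{n\in\Z}\Bigl|\pr[Y=n]-\frac1\sigma\,
 \phi\Bigl(\frac{n-\mu}\sigma\Bigr)\Bigr|=O(N^{-1}).
\end{equation}

Finally, the event $\{\nu=k,\ \chi=j\}$ is just $\{Y=2k+j\}$. Since
$|Y-2\nu|\le1$, we have $|\mu-2\,\ex\nu|\le1$ and $|\sigma-2s|\le1$. Changing
$n$, $\mu$ or $\sigma$ by a bounded amount alters the normal density in
\eqref{YLLT} by $O(N^{-1})$, and Theorem~\ref{local} follows.

\section{Appendix}

It remains to verify the properties of the lattice, the bounds on heavy sets,
and the estimate for characteristic functions.

\begin{lemma}\label{geometry}
Under (L1) and (L2), there are constants $r$, $K$ and $\kappa$ for which
(G1)--(G4) hold for all large~$L$.
\end{lemma}

\begin{proof}
Fix a vertex $o$ of~$\Lambda$, a path from $o$ to each of its $d$ unit
translates, and a path to $o$ from one representative of each orbit. The
translates of these paths form a copy of the grid~$\Z^d$, with each edge drawn
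as a path of bounded length, and attach every vertex to it by a path of bounded
length. Distances in $\Lambda$ and in the grid are comparable. In particular,
balls of radius $t\ge1$ have $O(t^d)$ vertices, and, for some $\kappa_0>0$,
those with $t\le\kappa_0L$ project isomorphically to~$T$.

We use two properties of the grid. First, because $d\ge2$, the complement of a
cube is connected, both in $\Z^d$ and, if its side is less than $L/2$, in
$(\Z/L\Z)^d$. So, reducing $\kappa_0$ if necessary, there is a $K_0\ge1$ with the
following property, for $t\ge1$ in~$\Lambda$ and for $1\le t\le\kappa_0L$
in~$T$: all vertices outside $B(u,K_0t)$ are joined by paths avoiding $B(u,t)$.
Secondly, every closed walk in the grid is a sum, modulo~$2$, of unit squares.
Each edge of $\Lambda$ differs from a route through the grid by a closed walk of
bounded length. Hence every cycle of $\Lambda$ is a sum of cycles of bounded
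length, and we take $r$ to exceed this bound.

Property (G1), for $r$ large enough, follows from (L1) and periodicity. For
(G2), it is enough to work in~$\Lambda$, since only the edges of $F$ in a ball
of radius $r$ are involved. If no $r$ will do, there are edges $e_n$ and sets
$F_n$ of at most $\Delta$ edges, none a star, such that no path of length at
most $n$ avoiding $F_n$ joins the ends of~$e_n$. After translating and passing
to a subsequence, $e_n=e$ is fixed and $F_n$ converges edge by edge to a
set~$F$, with $|F|\le\Delta$. If $\Lambda-F$ had a finite component, then $F$
would be a star, by (L2), and $F_n=F$ for large~$n$, which is excluded. So all
components are infinite, and, by the first property above, $\Lambda-F$ is
connected. A path in $\Lambda-F$ between the ends of $e$ avoids $F_n$ for all
large~$n$, a contradiction.

For (G3), note that $U\subset B(u,r|U|)$. Take $K:=K_0r$, and choose $\kappa$ so
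small that balls of radius $3K\kappa L$ have fewer than $N/2$ vertices and lift
isomorphically to~$\Lambda$. For (G4), lift $U$ and $F$ to $\Lambda$ by means of
such a ball about~$u$. Every cycle of length at most~$r$, and hence every cycle,
contains an even number of edges of the lifted set~$F$. Thus $F=\partial Q$ for
some set $Q$ of vertices of~$\Lambda$. The vertices outside $B(u,K|U|)$ are
joined by paths avoiding~$U$, and so lie on the same side of~$F$. Replacing $Q$
by its complement if necessary, we have $Q\subset B(u,K|U|)$, and we can project
back to~$T$. The set $T\setminus\widehat U$ is connected, contains no edge
of~$F$, and has vertices outside this ball. It therefore avoids~$Q$.
\end{proof}

\begin{lemma}\label{tails}
There is a $q_0\in(0,1/4]$, depending only on~$\Lambda$, such that
\eqref{tail}--\eqref{good} hold for $0<q\le q_0$.
\end{lemma}

\begin{proof}
At most $(eb)^k$ of the $r$-connected sets of size $k$ contain a given vertex,
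and each is heavy with probability at most $2^kq^{\gamma k/8}$. Hence, for a
constant $C_0$ depending only on~$\Lambda$,
\[
 \pr[\rho_x(Z)\ge n]\le\sum_{k\ge n}C_0k^d\,(2eb\,q^{\gamma/8})^k .
\]
For $q_0$ small enough, this gives~\eqref{tail}, with $\varepsilon(q)\le1/8$ a
constant multiple of $q^{\gamma/8}$.

For~\eqref{many}, let $l:=\lceil|B|^{1/(d+1)}\rceil$, and let $I_x$ be the
indicator that, for some $k\le l$, a heavy set of size $k$ meets $B(x,Kk)$.
Except with probability at most $|B|e^{-l}$, we have $I_x=I[\rho_x(Z)>0]$ for
all $x\in B$. Each $I_x$ has mean at most $1/8$, and depends only on the sites
in $B(x,2Kl)$. So $B$ can be divided into $n_0\le Cl^d$ classes, within each of
which the $I_x$ are independent. For such indicators, Janson~(2004, Theorem~2.1)
shows that the sum exceeds its mean by $u$ or more with probability at most
$\exp\{-2u^2/(n_0|B|)\}$. Taking $u=|B|/8$ proves~\eqref{many}.

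A heavy set with more than $\kappa L$ vertices makes $\rho_x(Z)>\kappa L$ for
some~$x$, an event of probability at most $Ne^{-\kappa L}$. This and the case
$B=T$ of~\eqref{many} give~\eqref{good}.
\end{proof}

The last lemma combines a covariance identity of the kind used by
Chatterjee~(2008) with the differential equation method of Tikhomirov~(1980).

\begin{lemma}\label{charfn}
Let $F$ be a real function of independent Bernoulli variables
$\eta_1,\ldots,\eta_n$ with mean~$p$, such that $|\nabla_jF|\le3$ for all~$j$.
Put $w:=\var F$ and
\[
 \Gamma:=pq\sum_{j=1}^n\nabla_jF\;\ex(\nabla_jF\mid\eta_1,\ldots,\eta_{j-1}).
\]
Then $\ex\Gamma=w$ and, for all real~$\theta$,
\[
 \bigl|\ex e^{i\theta(F-\ex F)}-e^{-w\theta^2/2}\bigr|
 \le\theta^2\,\ex|\Gamma-w|+2n|\theta|^3 .
\]
\end{lemma}

\begin{proof}
Write $f_j:=\ex(\nabla_jF\mid\eta_1,\ldots,\eta_{j-1})$. The martingale
decomposition $F-\ex F=\sum_j(\eta_j-p)f_j$ shows that, for any function~$g$,
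\[
 \ex\{(F-\ex F)g\}=pq\sum_j\ex(f_j\nabla_jg).
\]
The choice $g=F$ gives $\ex\Gamma=w$. For $g=e^{i\theta(F-\ex F)}$, we have
$|\nabla_jg-i\theta g\nabla_jF|\le9\theta^2/2$. Since $pq\le1/4$, the function
$\varphi(\theta):=\ex g$ satisfies
\[
 |\varphi'(\theta)+w\theta\varphi(\theta)|\le|\theta|\,\ex|\Gamma-w|+4n\theta^2 .
\]
Multiplying by $e^{w\theta^2/2}$ and integrating from~$0$ gives the bound.
\end{proof}

\end{document}
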